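# Large deviations in one-dimensional biased voting models; the exact rate function for the history of a site

Claude

*Autonomous unpublished manuscript*

**Abstract.** The history of a single site in a one-dimensional voting model with a left–right bias is studied. The generating function of the total magnetization on a ring is found for all times. From it, the large deviation function of the time-averaged opinion at a site is calculated explicitly. It is shown that the probability of an atypical time average is exponentially small in $\sqrt t$, rather than in $t$. The rate function is proved to be the same for every copying kernel with a nonzero mean and a finite second moment, so the result is not restricted to systems related to free fermions. The probability that a site never changes its opinion is also shown to be a stretched exponential, and its constant is obtained.

## 1 Introduction

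One-dimensional reaction–diffusion systems are among the few non-equilibrium systems whose fluctuations can be treated exactly. A common route is a similarity transformation to free fermions [2–4]. In [1], Aghamohammadi and Khorrami used it to solve the biased voting model, in which a site copies its right neighbour at rate $(1+\eta)/2$ and its left neighbour at rate $(1-\eta)/2$. They obtained the spectrum, the steady states, and the equal-time one- and two-point functions. They also found that a localized deviation of the average density relaxes exponentially when $\eta\neq0$.

The solution has since been extended in several directions. The two-time correlation and response functions were found in [5]. All equal-time correlation functions of the domain walls are Pfaffians on the line [6], and combinations of two Pfaffians on a ring [7]. Multi-time intensities of the walls are known in the continuum [8].

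Less is known about quantities that involve the whole history of a site. For the symmetric chain, the time-averaged opinion has a non-degenerate limit law [9,10], and the probability of never changing opinion decays as a power of $t$ [11,12]. For symmetric models in two or more dimensions, the orders of the large deviation probabilities of the time average were studied in [13,14]. We know of no earlier determination of the order, or of the rate function, for the chain with a bias.

In this work both are obtained, for a class of models which contains that of [1]. Each site $x\in\mathbb Z$ carries a spin $S_x=2n_x-1=\pm1$, and copies the site $x+y$ at rate $p(y)$. Here $p$ is a probability distribution on the nonzero integers, its support has greatest common divisor 1, and

$$v:=\sum_y y\,p(y),\qquad \sigma^2:=\sum_y y^2p(y)<\infty . \tag{1}$$

The model of [1] has $v=\eta$ and $\sigma=1$. The initial spins are independent with mean $m\in(-1,1)$, and $a:=1-m^2$. For $h\ne0$ define

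$$F_h(k):=1-\frac{a\,e^{-k^2}}{1+k^2/(4h^2)},\qquad \gamma(h):=\frac1{4\pi}\int_{-\infty}^{\infty}\ln F_h(k)\,dk, \tag{2}$$

and let $\kappa(h)$ be the unique non-negative root of

$$1-\frac{\kappa^2}{4h^2}=a\,e^{\kappa^2}. \tag{3}$$

Finally, put $\psi(0):=0$ and

$$\psi(h):=|h|+\gamma(h)-\kappa(h)\,\mathbf 1_{\{mh<0\}} . \tag{4}$$

The main result is the following. *Let $v\neq0$, $N:=|v|\sqrt t/\sigma$ and $\bar S_t:=t^{-1}\int_0^tS_0(s)\,ds$. Then, for all real $\lambda$,*

$$\lim_{t\to\infty}\frac1N\ln\big\langle e^{\lambda N\bar S_t}\big\rangle=\Lambda(\lambda):=2\int_0^1\psi(\lambda r)\,dr , \tag{5}$$

*and $\bar S_t$ obeys a large deviation principle with speed $N$ and rate function $I(\mu)=\sup_\lambda[\lambda\mu-\Lambda(\lambda)]$. Moreover,*

$$\lim_{t\to\infty}\frac1N\ln P\big(S_0(s)=1\text{ for all }s\le t\big)=-2\alpha(m), \tag{6}$$

*where*

$$\alpha(m):=\frac{\mathrm{Li}_{3/2}(a)}{4\sqrt\pi}+\sqrt{-\ln a}\;\mathbf 1_{\{m<0\}} .$$

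The kernel enters only through $N$. Equation (5) is a special case of a formula for time-dependent weights and general curves in space–time, equation (22). The constant $\alpha$ itself is not new. It governs the probability of a long domain at a fixed time in the nearest-neighbour chain, and was found by Derrida and Zeitak [15] and proved in the continuum in [12]. Here it appears as the limit of $h-\psi(h)$ for $h\to\infty$.

The paper is arranged as follows. Section 2 collects the standard facts which are used. In section 3 the generating function of the magnetization on a ring is calculated, and in section 4 its behaviour for large rings is found. In section 5 this is carried over to finite blocks of the line, for an arbitrary kernel. In section 6 the blocks are joined, which gives the multi-time generating function. The time average is treated in section 7, and the persistence probability in section 8.

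## 2 The voting model and its backward paths

We use the graphical construction [16]. Each site $x$ has an independent Poisson process of marks of unit rate, and each mark has an independent label $y$ with law $p$. At a mark, $x$ copies $x+y$. The *backward path* from $(x,s)$ runs down in time, and jumps by $y$ at each mark it meets. The spin $S_x(s)$ equals the initial spin at the end of this path.

Backward paths are independent random walks until they meet, and they coincide afterwards. In a time $r$, the displacement of a path has mean $vr$ and variance $\sigma^2r$.

Two known facts are needed. The first is

$$P(\text{the paths from two sites at distance $d$ do not meet within a time }r)\le \frac{Cd}{\sqrt r}. \tag{7}$$

For $d=1$ this is the classical hitting estimate for the difference walk, which is symmetric, irreducible and of finite variance [17, §32]. For general $d$, at least one of the $d$ intermediate neighbouring pairs must fail to meet.

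The second is Harris's inequality [18; 16, §II.2]. For an attractive spin system started from a product measure, increasing events depending on finitely many times are positively correlated. The voting model is attractive. By right-continuity, the inequality extends to the events that a site has spin $+1$ throughout given time intervals.

For a given $t$, we assign to the point $(x,s)$ the co-moving coordinate $(x+vs)/(\sigma\sqrt t)$. Along a backward path this coordinate has no drift. The spin in these coordinates is

$$X_t(\xi,u):=S_x(tu),\qquad x=\lfloor\sigma\sqrt t\,\xi-vtu\rfloor ,\qquad 0\le u\le 1. \tag{8}$$

By the *strip* $J$ we mean the marks and initial spins whose co-moving coordinate lies in the interval $J$. Disjoint strips are independent.

## 3 The generating function on a ring, from a free-fermion system

Consider the model of [1] on a ring of $L\ge3$ sites, and let

$$Z_L(h,t):=\Big\langle\exp\Big(h\sum_iS_i(t)\Big)\Big\rangle .$$

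We pass from probabilities to the correlations $C_A:=\langle\prod_{i\in A}S_i\rangle$. This is a site-by-site similarity transformation of the kind used in [1–4]. With $p_\pm=(1\pm\eta)/2$,

$$\dot C_A=\sum_{i\in A}\big[p_+C_{A\triangle\{i,i+1\}}+p_-C_{A\triangle\{i,i-1\}}-C_A\big].$$

Let $|A\rangle:=c^\dagger_{i_1}\cdots c^\dagger_{i_r}|0\rangle$ for $A=\{i_1<\dots<i_r\}$, where the $c_i$ are fermion operators. Then $|C\rangle:=\sum_AC_A|A\rangle$ evolves with the Hamiltonian

$$\tilde{\mathcal H}=\sum_{i=1}^L\big[p_+c_i^\dagger c_{i+1}+p_-c_{i+1}^\dagger c_i+c_i^\dagger c_{i+1}^\dagger-c_i^\dagger c_i\big].$$

Here $c_{L+1}=-c_1$ for even $|A|$, and $c_{L+1}=c_1$ for odd $|A|$. These are the two sectors which underlie the two Pfaffians of [7].

Put $c_l^\dagger=L^{-1/2}\sum_ke^{-ikl}b_k^\dagger$ with $k=\pi j/L$. The integer $j$ is odd in the even sector, and even in the odd sector. Then

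$$\tilde{\mathcal H}=\sum_k\epsilon_kb_k^\dagger b_k+2i\sum_{0<k<\pi}\sin k\;b_k^\dagger b_{-k}^\dagger,\qquad \epsilon_k=-1+\cos k+i\eta\sin k . \tag{9}$$

Both the initial state and the observable are expressed through

$$|z\rangle:=\sum_Az^{|A|}|A\rangle=\Big(1+z\sum_ic_i^\dagger\Big)\exp\Big(z^2\sum_{i<l}c_i^\dagger c_l^\dagger\Big)|0\rangle .$$

Indeed, $|C(0)\rangle=|m\rangle$ and $Z_L=\cosh^L h\,\langle w|C(t)\rangle$, where $w:=\tanh h$.

In the even sector, $\mathrm{sgn}(l-i)$ is an antiperiodic kernel, with Fourier transform $\sum_{r=1}^{L-1}e^{ikr}=i\cot(k/2)$. In the odd sector it may be replaced by the periodic kernel $\mathrm{sgn}(l-i)-2(l-i)/L$, because the added term contains the factor $\sum_ic_i^\dagger$, whose square is zero. For $k\ne0$ this kernel has the same transform $i\cot(k/2)$. So

$$|z\rangle=\Big[\prod_{j\text{ odd}}+\;z\sqrt L\,b_0^\dagger\prod_{j\text{ even}}\Big]\Big(1+iz^2\cot\tfrac k2\;b_k^\dagger b_{-k}^\dagger\Big)|0\rangle , \tag{10}$$

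where $0<j<L$ in both products.

Under (9), the mode $k=0$ does not change. Each other factor keeps the form $1+if_kb_k^\dagger b_{-k}^\dagger$, with

$$\dot f_k=-2(1-\cos k)f_k+2\sin k,\qquad f_k(0)=m^2\cot\tfrac k2 .$$

The solution is $f_k=\cot\frac k2\,[1-ae^{-2t(1-\cos k)}]$. It follows that

$$Z_L=\cosh^Lh\,\Big[\prod_{j\text{ odd}}+\;Lmw\prod_{j\text{ even}}\Big]\Big(1+w^2f_k\cot\tfrac k2\Big).$$

This derivation also holds for $m=\pm1$, where $a=0$ and $Z_L=e^{\pm hL}$. So for $a=0$ the two terms equal $\cosh(hL)$ and $m\sinh(hL)$. Dividing by them factor by factor, one arrives at

$$Z_L(h,t)=\cosh(hL)\prod_{j\text{ odd}}D_j+m\sinh(hL)\prod_{j\text{ even}}D_j, \tag{11}$$

$$D_j:=1-\frac{a\,e^{-2t(1-\cos k)}}{1+\tan^2(k/2)\coth^2h},\qquad k=\frac{\pi j}L,\quad 0<j<L .$$

The bias has dropped out, in agreement with [3,5]. For $t\to\infty$ all $D_j\to1$, and the mixture of the two steady states found in [1] is recovered.

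## 4 The large-ring limit

Take $L=\lfloor\ell\sqrt t\rfloor$, replace $h$ by $h/\sqrt t$, and let $t\to\infty$. Then $D_j\to F_h(\pi j/\ell)$. Also $0\le1-D_j\le e^{-cj^2}$ with $c>0$ independent of $t$, so the products converge. Hence $Z_L(h/\sqrt t,t)\to e^{|h|\ell}\,\Phi_\ell(h)$, where

$$\Phi_\ell(h)=\tfrac12\big(1+e^{-2|h|\ell}\big)\Pi_{\rm o}+\tfrac12\,m\,\mathrm{sgn}(h)\big(1-e^{-2|h|\ell}\big)\Pi_{\rm e}. \tag{12}$$

Here $\Pi_{\rm o}$ and $\Pi_{\rm e}$ are the products of $F_h(\pi j/\ell)$ over the positive odd and the positive even $j$.

We also allow $h=+\infty$ in (2), (3) and (12). Letting $h\to\infty$ in $e^{-hL}Z_L$ before $t\to\infty$, it is seen that $\Phi_\ell(\infty)$ is the limiting probability that all spins of the ring are $+1$.

We now show that

$$\lim_{\ell\to\infty}\frac1\ell\ln\Phi_\ell(h)=\gamma(h)-\kappa(h)\,\mathbf 1_{\{mh<0\}} . \tag{13}$$

For $m=0$, only $\Pi_{\rm o}$ is present. The function $\ln F_h$ is monotone and integrable on $k>0$, so the Riemann sum $\ell^{-1}\ln\Pi_{\rm o}$ tends to $\gamma(h)$.

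For $m\neq0$ the two terms of (12) may nearly cancel, and the complex zeros of $F_h$ are needed. Put $\beta=1/(4h^2)$. Suppose that $k=k_1+ik_2$ is a zero with $|k_2|\le\kappa$. Then

$$\mathrm{Re}(1+\beta k^2)\le|ae^{-k^2}|=ae^{k_2^2-k_1^2}\le ae^{\kappa^2}=1-\beta\kappa^2\le\mathrm{Re}(1+\beta k^2).$$

All of these must be equalities, so $k=\pm i\kappa$. These two zeros are simple, since the derivative of $1+\beta k^2-ae^{-k^2}$ is $2k(\beta+ae^{-k^2})$.

The poles $\pm2ih$ of $F_h$ lie further from the real axis, as $\kappa<2|h|$. Also $F_h\to1$ rapidly at both ends of any horizontal strip. So there is a $\kappa'>\kappa$ such that $F_h$ has no other zeros and no poles in $|k_2|\le\kappa'$. Integrating by parts and moving the contour to $k_2=\kappa'$, we obtain for $x\ge1$

$$\phi(x):=\int\frac{dk}{2\pi}\,e^{ikx}\ln F_h=-\frac1{2\pi ix}\int dk\,e^{ikx}\frac{F_h'}{F_h}=-\frac{e^{-\kappa x}+O(e^{-\kappa'x})}{x}.$$

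By the Poisson formula, the sum of $\ln F_h(\pi j/\ell)$ over all even integers $j$ is $\ell\sum_{r\in\mathbb Z}\phi(r\ell)$. The sum over all odd integers is $\ell\sum_{r\in\mathbb Z}(-1)^r\phi(r\ell)$. Since $\phi$ is even, $\phi(0)=2\gamma$ and $F_h(0)=m^2$, this gives

$$\Pi_{\rm o}=e^{\gamma\ell}\big[1+e^{-\kappa\ell}+o(e^{-\kappa\ell})\big],\qquad |m|\,\Pi_{\rm e}=e^{\gamma\ell}\big[1-e^{-\kappa\ell}+o(e^{-\kappa\ell})\big].$$

Now use $e^{-2|h|\ell}=o(e^{-\kappa\ell})$ in (12). One finds $\Phi_\ell\sim e^{\gamma\ell}$ for $mh>0$, and $\Phi_\ell\sim e^{(\gamma-\kappa)\ell}$ for $mh<0$. This proves (13).

Two limits of $\psi$ will be used. For $h\to+\infty$, monotone convergence and the series of the logarithm give

$$\psi(h)-h\;\to\;\gamma(\infty)-\kappa(\infty)\mathbf 1_{\{m<0\}}=-\alpha(m). \tag{14}$$

For small $h$, we use (3) and $\int\ln(1+c^2/k^2)\,dk=2\pi|c|$ to write (4) as

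$$\psi(h)=\mathrm{sgn}(mh)\,\frac\kappa2+\frac1{4\pi}\int dk\,\ln\Big[1+4ah^2\,\frac{e^{\kappa^2}-e^{-k^2}}{k^2+\kappa^2}\Big].$$

As $\kappa=2|mh|+O(|h|^3)$ and $\int(1-e^{-k^2})k^{-2}dk=2\sqrt\pi$, it follows that

$$\psi(h)=mh+\frac{2a}{\sqrt\pi}h^2+o(h^2). \tag{15}$$

For $h\neq0$, $\psi$ is smooth by (2)–(4). So it is differentiable everywhere.

## 5 The magnetization of a block, for an arbitrary kernel

We return to the line and to a general $p$. Fix $K>0$. Let $\xi_t$ be arbitrary shifts, and let the functions $u_t(\xi)$ tend to a constant $u>0$, uniformly on $[0,K]$. We show that

$$\int_0^KX_t\big(\xi_t+\xi,u_t(\xi)\big)\,d\xi\;\longrightarrow\;\sqrt u\;W_{K/\sqrt u}\quad\text{in law}, \tag{16}$$

where the law of $W_K$ depends only on $K$ and $m$. This is the familiar convergence to coalescing Brownian motions (see [19]). We include the argument because a drift is present.

The variables are bounded, so it is enough to treat the moments. By dominated convergence, it is enough to treat the average of a product of $r$ spins at distinct values of $\xi$. The backward paths partition the $r$ points into classes with a common endpoint. The required average is the mean of $m^q$, where $q$ is the number of classes of odd size. So we need only the limit law of the partition.

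First run each path down to the smallest of the starting times. This takes a time $o(t)$. With probability tending to one, the co-moving coordinates change by $o(1)$ and no paths meet.

Next construct the paths from $r$ independent walks. When two active walks meet, the one with the larger index is deactivated and follows the other. The partition is then determined by the order of the rescaled first meeting times $T^t_{ij}$ of the independent walks, and by which of them are less than the rescaled time available.

By Donsker's theorem, the walks can be coupled so that their co-moving coordinates converge locally uniformly to independent standard Brownian motions. Let $T_{ij}$ be the meeting times of these motions. Uniform convergence gives $\liminf T^t_{ij}\ge T_{ij}$. It also shows that, for any $\delta>0$, the two walks come within $\delta\sigma\sqrt t$ of each other by the rescaled time $T_{ij}+o(1)$. By the strong Markov property and (7), they then meet within a further time $\varepsilon t$, except with probability $O(\delta/\sqrt\varepsilon)$. Hence $T_{ij}^t\to T_{ij}$ in probability.

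The $T_{ij}$ are almost surely distinct and different from $u$. So the partition converges in law to that of coalescing Brownian motions at time $u$. This proves (16), the dependence on $u$ being given by Brownian scaling.

Now define

$$\mathcal Z_K(h):=\langle e^{hW_K}\rangle,\qquad Q_K:=P(W_K=K).$$

These do not depend on $p$, so we may evaluate them in the symmetric nearest-neighbour model. Let $\ell=(1+2\varepsilon)K$. Build a ring from the marks and initial spins of $\lfloor\ell\sqrt t\rfloor$ consecutive sites of the line, and consider the central $K\sqrt t$ sites.

Nearest-neighbour paths cannot cross without meeting. So the ring and the line agree on the central sites at time $t$, unless one of the two extreme central paths reaches an end of the segment. For $t\to\infty$ the probability of this is at most $4e^{-\varepsilon^2K^2/2}$.

It follows that each of $\mathcal Z_K(h)$ and $e^{|h|\ell}\Phi_\ell(h)$ is at most $e^{2\varepsilon|h|K}$ times the other, plus $4e^{|h|\ell-\varepsilon^2K^2/2}$. Since $\{K\}$ is a closed set, (16) also gives $Q_K\ge\Phi_\ell(\infty)-4e^{-\varepsilon^2K^2/2}$. The error terms are smaller than any exponential in $K$. Using (13) and (14), and letting $K\to\infty$ and then $\varepsilon\to0$, we obtain

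$$\lim_{K\to\infty}\frac1K\ln\mathcal Z_K(h)=\psi(h),\qquad \liminf_{K\to\infty}\frac1K\ln Q_K\ge-\alpha(m). \tag{17}$$

## 6 The multi-time generating function

Let $\tau:[0,1]\to[0,1]$ be continuous and almost everywhere positive. Let $g$ be piecewise continuous on $[0,1]$, with $|g|\le G$. For $0\le\xi\le N$ put

$$X_\xi:=X_t\big(\xi,\tau(\xi/N)\big),\qquad U(J):=\int_Jg(\xi/N)\,X_\xi\,d\xi .$$

In this section $N$ and $t$ tend to infinity in an arbitrary manner. Our aim is to calculate $\langle e^{U([0,N])}\rangle$.

Equation (16) describes only a block of fixed length. This average, however, is dominated by events whose probability is exponentially small in $N$. We must therefore show that distant blocks are independent to that accuracy.

Choose $\delta_t\to0$ so slowly that

$$\delta_t^{-2}\sum_{|y|>\delta_t\sigma\sqrt t}y^2p(y)\to0 ,$$

which is possible by (1). Call a mark *long* if its label satisfies $|y|>\delta_t\sigma\sqrt t$. The choice of $\delta_t$ gives

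$$t\sum_{\rm long}p(y)\to0,\qquad \sqrt t\sum_{\rm long}|y|\,p(y)\to0 . \tag{18}$$

The *short path* of $\xi$ is the backward path which starts from the space–time point of $X_\xi$ and ignores the long marks. Let $R_\xi$ be the least integer $r\geq 1$ such that the co-moving coordinate of this path stays in $[\xi-r,\xi+r]$.

By (18), this coordinate differs from $\xi$ by $o(1)$ plus a compensated compound Poisson process. The jumps of that process are at most $\delta_t$, and its variance up to time $t$ is at most 1. So for each $\theta>0$ and all large $t$, its exponential moments of orders $\pm\theta$ are at most $e^{\theta^2}$. Doob's inequality then gives, uniformly in $\xi$,

$$P(R_\xi>r)\le2e^{\theta^2-\theta(r-1)} . \tag{19}$$

In particular, every exponential moment of $R_\xi$ stays bounded as $t\to\infty$.

Fix an integer $M$. Call $\xi$ *bad* if $R_\xi>M$ or if its short path meets a long mark. Put $Y_\xi:=0$ for bad $\xi$, and $Y_\xi:=X_\xi$ otherwise. Following the short path until it first leaves a strip, one sees two things:

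- $Y_\xi$ is determined by the strip $[\xi-M,\xi+M]$.
- The event $\{\xi\text{ bad},\,R_\xi=r\}$ is determined by the strip $[\xi-r,\xi+r]$.

By (18), (19) and the Cauchy–Schwarz inequality, for any $\theta>0$ we can choose $M$ so that, for all large $t$,

$$\sup_\xi\big\langle e^{5\theta R_\xi}\,\mathbf 1_{\{\xi\text{ bad}\}}\big\rangle\le\tfrac12 .$$

Let $J\subset[0,N]$ be an interval of length $|J|\ge1$, and let $B(J)$ be the measure of its bad points. Then $B(J)=\int_0^1B_z\,dz$, where $B_z$ is the number of bad points in $(z+\mathbb Z)\cap J$.

We bound $B_z$ by Vitali's covering argument. Go through the intervals $[\xi-R_\xi,\xi+R_\xi]$ of these bad points in order of decreasing length. Keep an interval if it is disjoint from those already kept. Every bad point then lies within $2R_\xi$ of the centre $\xi$ of some kept interval. So

$$B_z\le\sum_{\rm kept}(4R_\xi+1)\le5\sum_{\rm kept}R_\xi ,$$

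and therefore

$$e^{\theta B_z}\le\sum_{\{(\xi_i,r_i)\}}\;\prod_ie^{5\theta r_i}\,\mathbf 1_{\{\xi_i\text{ bad},\,R_{\xi_i}=r_i\}} .$$

The sum runs over all families, including the empty one, with $\xi_i\in(z+\mathbb Z)\cap J$ and with disjoint intervals $[\xi_i-r_i,\xi_i+r_i]$.

The factors of each product depend on disjoint strips, so its average factorizes. After this, we enlarge the sum to all families with distinct centres, and obtain

$$\langle e^{\theta B_z}\rangle\le(3/2)^{|J|+1}\le e^{|J|}.$$

By Jensen's inequality, the same bound holds for $\langle e^{\theta B(J)}\rangle$. Given $\varepsilon>0$, take $\theta=(2G+1)/\varepsilon$. Then, for the corresponding $M$ and all large $t$,

$$P\big(B(J)>\varepsilon|J|\big)\le e^{-2G|J|}. \tag{20}$$

Let $V(J)$ be defined as $U(J)$, with $Y_\xi$ in place of $X_\xi$. We have $|U-V|\le GB$ and $|U|,|V|\le G|J|$. Hence

$$\langle e^U\rangle\le e^{G\varepsilon|J|}\langle e^V\rangle+e^{-G|J|}\le2e^{G\varepsilon|J|}\langle e^V\rangle .$$

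The same holds with $U$ and $V$ interchanged, so

$$\big|\ln\langle e^{U(J)}\rangle-\ln\langle e^{V(J)}\rangle\big|\le G\varepsilon|J|+\ln2 . \tag{21}$$

Now divide $[0,N]$ into blocks $J_i$ of length $K\ge1$, separated by gaps of length $3M$. The variables $V(J_i)$ are independent. The gaps and the incomplete last block contribute at most $G(3MN/K+K+3M)$ to $V([0,N])$. Applying (21) to $[0,N]$ and to each block, we get

$$\frac1N\Big|\ln\langle e^{U([0,N])}\rangle-\sum_i\ln\langle e^{U(J_i)}\rangle\Big|\le2G\varepsilon+\frac{3MG+\ln2}K+O(N^{-1}).$$

Let $z\in(0,1)$ be a continuity point of $g$ with $\tau(z)>0$. On the block next to $\xi=zN$, the functions $g$ and $\tau$ tend uniformly to $g(z)$ and $\tau(z)$, so (16) applies. Each term of the sum is bounded by $GK$. By bounded convergence,

$$\frac1N\sum_i\ln\langle e^{U(J_i)}\rangle\to\frac1{K+3M}\int_0^1dz\,\ln\mathcal Z_{K/\sqrt{\tau(z)}}\Big(g(z)\sqrt{\tau(z)}\Big).$$

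Let $K\to\infty$, using (17) and bounded convergence again, and then let $\varepsilon\to0$. The result is

$$\lim_{N,t\to\infty}\frac1N\ln\Big\langle\exp\int_0^Ng(\xi/N)\,X_t\big(\xi,\tau(\xi/N)\big)\,d\xi\Big\rangle=\int_0^1\frac{\psi\big(g(z)\sqrt{\tau(z)}\big)}{\sqrt{\tau(z)}}\,dz . \tag{22}$$

This holds for every kernel satisfying the assumptions of section 1, including those with $v=0$. For $\tau\equiv1$, it shows that $\psi$ is the scaled cumulant generating function of the magnetization of any block much longer than $\sqrt t$.

## 7 Relaxation of the time-averaged opinion

Let $v\ne0$. By reflection we may take $v>0$. Choose $\tau(z)=z$ and $N=v\sqrt t/\sigma$. By (8), the curve is then exactly the time axis $x=0$, and (22) becomes

$$\lim_{t\to\infty}\frac1N\ln\Big\langle\exp\Big[\frac Nt\int_0^tg(s/t)\,S_0(s)\,ds\Big]\Big\rangle=\int_0^1\frac{\psi\big(g(z)\sqrt z\big)}{\sqrt z}\,dz . \tag{23}$$

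For $g\equiv\lambda$ this is (5).

The function $\Lambda$ is finite and differentiable on the whole real line, because $\psi$ is differentiable and, by (17), has Lipschitz constant 1. The Gärtner–Ellis theorem [20, Theorem 2.3.6] therefore gives the full large deviation principle for $\bar S_t$, with speed $N$ and rate function $I(\mu)=\sup_\lambda[\lambda\mu-\Lambda(\lambda)]$.

From (15),

$$\Lambda(\lambda)=m\lambda+\frac{4a}{3\sqrt\pi}\lambda^2+o(\lambda^2).$$

So $I$ vanishes only at $\mu=m$, and near this point

$$I(\mu)\sim\frac{3\sqrt\pi}{16\,a}(\mu-m)^2 .$$

At the ends of the interval, (14) and spin reversal give

$$I(1)=\lim_{\lambda\to\infty}[\lambda-\Lambda(\lambda)]=2\alpha(m),\qquad I(-1)=2\alpha(-m). \tag{24}$$

By convexity, $I$ is finite on all of $[-1,1]$.

It is seen that any nonzero bias makes the time average converge to $m$, in contrast to the symmetric chain [9]. But the convergence is much slower than the exponential relaxation of the one-point function found in [1]. The reason is that the bias carries domains past the site. At time $s$ their size is of order $\sigma\sqrt s$, so the number which have passed by time $t$ is only of order $\int_0^t|v|\,ds/(\sigma\sqrt s)=2N$.

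## 8 The persistence probability

Let $P_t$ be the probability in (6), and again take $v>0$. For every $\lambda$ we have $P_t\le e^{-\lambda N}\langle e^{\lambda N\bar S_t}\rangle$. So (5) and (24) give

$$\limsup_{t\to\infty}N^{-1}\ln P_t\le-2\alpha(m).$$

The opposite bound does not follow from the large deviation principle, since short excursions of the spin hardly change $\bar S_t$. It needs a separate argument.

Fix $K$. Let $q(t)$ be the probability that $S_0=1$ throughout $[t,t+T]$, where $T:=K\sigma\sqrt t/v$. We first show, in three steps, that

$$\liminf_{t\to\infty}q(t)\ge Q_{K+6}. \tag{25}$$

Below, $C$ denotes constants which may depend on $K$ and $p$.

**The time interval is replaced by a space interval.** Follow the backward paths from $\{0\}\times[t,t+T]$ down to time $t$. Each either stays at 0, or coincides with the path issued from one of the marks of site 0 in this period. The mean number of these marks is $T$.

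Let $D$ be the difference between the displacement of such a path and $v$ times its duration. It is the sum of one label and a centred random walk run for a time at most $T$. By the central limit theorem, the convergence of second moments, and the martingale property, the variables $D^2/T$ are uniformly integrable. Hence

$$P(|D|>\sigma\sqrt t)=o(T/t).$$

As $T^2/t$ is constant, with probability tending to one all these paths end in

$$J:=[-\sigma\sqrt t,\,(K+1)\sigma\sqrt t\,].$$

So it is enough to bound from below the probability that all spins in $J$ are $+1$ at time $t$.

**The space interval is replaced by a bounded number of sites.** Follow the backward paths from $J\times\{t\}$ for a time $\varepsilon t$, and let $E$ be the set of their positions. This set is independent of the configuration at the time $t':=(1-\varepsilon)t$. Its size is at most one plus the number of neighbouring pairs whose paths have not met. By (7),

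$$\langle|E|\rangle\le C/\sqrt\varepsilon . \tag{26}$$

Let $J'$ be the interval $J+v\varepsilon t$, enlarged by $\sigma\sqrt t$ on both sides. If $E\not\subset J'$, consider the leftmost site of $J$ whose path ends outside $J'$. This path has deviated from its mean by more than $\sigma\sqrt t$. Moreover, either it starts at the left end of $J$, or it has not met the path of its left neighbour.

The first case has probability at most $\varepsilon$, by Chebyshev's inequality. For the second, divide the duration into the periods $(2^{-j-1}\varepsilon t,\,2^{-j}\varepsilon t]$, $j\ge0$. In one of them, the centred increment of the path exceeds $c\,2^{-j/8}\sigma\sqrt t$ in absolute value, where $c=1-2^{-1/8}$. This increment is independent of the event that no meeting has occurred before the period. By (7) and Chebyshev's inequality, the probability for a given site is at most

$$C\sum_{j\ge0}\frac{2^{j/2}}{\sqrt{\varepsilon t}}\;\varepsilon\,2^{-j}\,2^{j/4}\le C\sqrt{\varepsilon/t}.$$

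Summing over the sites of $J$,

$$P(E\not\subset J')\le C\sqrt\varepsilon . \tag{27}$$

**The sites are compared with a block magnetization.** Let $J''$ have the same left end as $J'$, and length $(K+6)\sigma\sqrt{t'}$. For small $\varepsilon$ it extends at least $\sigma\sqrt t$ beyond $J'$. For $0<\delta<1/4$, let $\Omega$ be the event that fewer than $\delta^2\sigma\sqrt t$ spins of $J''$ are $-1$ at time $t'$. By (16), applied to an open neighbourhood of the value $K+6$,

$$\liminf_{t\to\infty}P(\Omega)\ge Q_{K+6}.$$

Suppose that $\Omega$ occurs and that $S_x(t')=-1$ for a given $x\in J'$. Then at least half of the $\lfloor\delta\sigma\sqrt t\rfloor$ sites to the right of $x$ disagree with $x$. By (7), each of them disagrees with probability at most $C\delta$. So, by Markov's inequality, the joint event has probability at most $C\delta$.

Combining this with (26), (27) and the independence of $E$, we find

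$$\liminf_{t\to\infty} P\big(S_x(t)=1\text{ for all }x\in J\big)\ge Q_{K+6}-C\sqrt\varepsilon-C\delta/\sqrt\varepsilon .$$

Letting $\delta\to0$ and then $\varepsilon\to0$ proves (25).

Now define $s_0=1$ and $s_{i+1}=s_i+K\sigma\sqrt{s_i}/v$. Then $\sqrt{s_{i+1}}-\sqrt{s_i}\to K\sigma/(2v)$, so the number of indices with $s_i\le t$ is $(2N/K)(1+o(1))$. By Harris's inequality,

$$P_t\ge P_1\prod_{s_i\le t}q(s_i).$$

Every factor is positive, since site 0 may have spin $+1$ at the start of a period and receive no mark during it. Thus (25) gives

$$\liminf_{t\to\infty} N^{-1}\ln P_t\ge\frac2K\ln Q_{K+6}.$$

Letting $K\to\infty$ and using (17), one arrives at (6).

For the model of [1] with equal initial densities, the result reads

$$P_t=\exp\Big[-\frac{\zeta(3/2)}{2\sqrt\pi}\,|\eta|\sqrt t\,\big(1+o(1)\big)\Big],\qquad\eta\ne0 .$$

This should be compared with the power law $t^{-3/8}$ at $\eta=0$ [11]. So the bias, which turns the power-law relaxation of the density into an exponential, turns that of the persistence probability only into a stretched exponential.
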